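# Unconditional well-posedness of the stochastic logarithmic Schrödinger equation in $L^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the stochastic logarithmic Schrödinger equation is globally well posed for every $L^2$ initial datum, in every dimension, on any open set or flat torus. The noise may be additive, Lipschitz multiplicative, or conservative with logarithmic growth. Uniqueness holds among all weak solutions with paths bounded in $L^2$. Without noise, this settles the problem of unconditional uniqueness in $L^2$, open since the work of Cazenave and Haraux. We also propagate Sobolev and weighted norms of order $0<s\le1$, and show that the $L^2$ setting is sharp in two senses.

## 1. Introduction

### 1.1 Known results

Barbu, Röckner and Zhang [1] solved the logarithmic Schrödinger equation with linear multiplicative noise in the energy space $\{u\in H^1:|u|^2\log|u|^2\in L^1\}$.

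Cui and Sun [7, Theorem 1] treated additive and nonlinear multiplicative noise driven by $W=\sum_k\varphi_k\beta_k$. They obtain a unique mild solution when $u_0\in H^1\cap L^2_\alpha$ has all moments, where $L^2_\alpha=\{u:\langle x\rangle^\alpha u\in L^2\}$ and $0<\alpha\le1$. For additive noise they assume $\sum\|\varphi_k\|^2_{H^1\cap L^2_\alpha}<\infty$. For the coefficient $ig(|u|^2)u$ they assume, among other things, that $g$ is bounded and $\sum\|\varphi_k\|^2_{H^1\cap W^{1,\infty}}<\infty$. Their Theorem 2 allows unbounded functions such as $g(\rho)=\log(c+\rho)$, $c>0$, for real noise in dimension one. Zhu and Zhai [13] later treated saturated multiplicative Lévy noise, with data in the energy space or in $H^1$.

Without noise, Cazenave and Haraux [4] and Carles, Hayashi and Ozawa [2] constructed $L^2$ solutions as limits of more regular ones. These constructions do not exclude other weak solutions. Hayashi [11] proved uniqueness in $L^\infty_tH^s$ for $s>0$ on $\mathbb R^d$ and $\mathbb T^d$, and for $s=0$ on the circle. Uniqueness in $L^\infty_tL^2(\mathbb R^d)$ is recorded in [11, Remark 2.7] as open since [4]; see also [3, Remark 9.3.7].

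### 1.2 Setting

Let $d\ge1$. Let $\mathcal O$ be a flat torus, or any nonempty open subset of $\mathbb R^d$ with the Dirichlet Laplacian $\Delta$. Write
$$a\cdot b=\operatorname{Re}(a\bar b),\qquad H=L^2(\mathcal O;\mathbb C),\qquad \langle u,v\rangle=\int u\cdot v,\qquad \|u\|^2=\langle u,u\rangle .$$
For $0<s\le1$ put $\mathbb H^s=\operatorname{Dom}((1-\Delta)^{s/2})$ and $\Sigma^s=\mathbb H^s\cap L^2_s$. On a torus, $\Sigma^s=\mathbb H^s$.

Fix $T>0$ and $\lambda\in\mathbb R$. Let $\beta_k,\tilde\beta_k$ ($k\ge1$) be independent real Brownian motions for a filtration $(\mathcal F_t)$ satisfying the usual conditions. We study
$$du=\big(i\Delta u+i\lambda u\log|u|^2+F(u)\big)dt+\sum_kG_k(u)\,d\beta_k+i\sum_k\phi_k\,g(|u|^2)u\circ d\tilde\beta_k \tag{1}$$
under the following standing assumptions.

**(A1)** The maps $F:H\to H$ and $G:H\to\ell^2(H)$ are Lipschitz.

**(A2)** $g\in C^1((0,\infty);\mathbb R)$ and $\sup_\rho\rho|g'(\rho)|<\infty$. The map $\phi=(\phi_k)$, from $\mathbb R^d$ (or the torus) to $\ell^2(\mathbb R)$, is bounded and Lipschitz, and $\nabla\phi\in L^4$.

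The choices $\phi=0$ and $g=\log$ are allowed. Put $c_\phi=0$ if $\phi$ is constant, and $c_\phi=1$ otherwise.

We treat (1) together with the regularization of the logarithm used in [7]. For $0\le\varepsilon<1$ and $z\ne0$ let
$$L_\varepsilon(z)=\log\frac{|z|^2+\varepsilon}{1+\varepsilon|z|^2},\qquad \gamma(\tau)=g(e^\tau),\qquad \theta_\varepsilon(x,z)=\phi(x)\gamma(L_\varepsilon(z))\in\ell^2,$$
$$N_\varepsilon(x,z)=\big(i\lambda L_\varepsilon(z)-\tfrac12|\theta_\varepsilon(x,z)|^2\big)z,\qquad S_\varepsilon(x,z)=i\theta_\varepsilon(x,z)z .$$
Set $N_\varepsilon=S_\varepsilon=0$ at $z=0$. The second term of $N_\varepsilon$ is the Stratonovich correction.

The function $\gamma$ is Lipschitz. With $\rho=|z|^2$, we have $dL_\varepsilon/d\log\rho=\frac{\rho}{\rho+\varepsilon}-\frac{\varepsilon\rho}{1+\varepsilon\rho}\in[0,1]$. Hence
$$|L_\varepsilon(a)-L_\varepsilon(b)|\le|L_0(a)-L_0(b)|,\qquad |L_\varepsilon|\le|L_0|,\qquad |N_\varepsilon|+|S_\varepsilon|\le C(1+|z|^2), \tag{2}$$
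and $N_\varepsilon,S_\varepsilon$ are continuous in $(\varepsilon,z)\in[0,1)\times\mathbb C$.

Let $\mathcal T$ be the set of bounded functions in $\operatorname{Dom}(\Delta)$ with bounded support. By *data* we mean a triple $(u_0,f,\sigma)$, where $u_0$ is $H$-valued and $\mathcal F_0$-measurable, and $f,\sigma$ are progressively measurable with paths in $L^2(0,T;H)$ and $L^2(0,T;\ell^2(H))$.

**Definition.** An *$\varepsilon$-solution* with data $(u_0,f,\sigma)$ is an adapted process with weakly continuous paths in $H$ such that, for each $\psi\in\mathcal T$, almost surely for all $t\le T$,
$$\begin{aligned}\langle u(t),\psi\rangle={}&\langle u_0,\psi\rangle+\int_0^t\big(\langle iu,\Delta\psi\rangle+\langle N_\varepsilon(u)+f,\psi\rangle\big)dt'\\&+\sum_k\int_0^t\langle\sigma_k,\psi\rangle\, d\beta_k+\sum_k\int_0^t\langle S_{\varepsilon,k}(u),\psi\rangle\, d\tilde\beta_k .\end{aligned}\tag{3}$$
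A *solution of* (1) is a $0$-solution with $f=F(u)$ and $\sigma=G(u)$. For $\varepsilon>0$, $u^\varepsilon$ denotes the $\varepsilon$-solution with $f=F(u^\varepsilon)$ and $\sigma=G(u^\varepsilon)$.

Weakly continuous paths are bounded. Conversely, a process with paths in $L^\infty(0,T;H)$ that satisfies (3) for almost every $t$ has a weakly continuous representative. On $\mathbb R^d$ and on tori, mollification shows that it is equivalent to use $\psi\in C_c^\infty$. On other open sets, $\mathcal T$ encodes the boundary condition.

### 1.3 Results

**Theorem 1.** For every $\mathcal F_0$-measurable $u_0$ with values in $H$, equation (1) has a solution, unique up to indistinguishability. Its paths lie in $C([0,T];H)$. For $p\ge2$ and any solutions $u,v$,
$$\mathbb E\sup_{t\le T}\|u\|^p\le C(1+\mathbb E\|u_0\|^p),\qquad \mathbb E\sup_{t\le T}\|u-v\|^p\le C\,\mathbb E\|u_0-v_0\|^p .$$
If $\mathbb E\|u_0\|^p<\infty$, then $\mathbb E\sup_{t\le T}\|u^\varepsilon-u\|^p\to0$ as $\varepsilon\to0$.

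**Corollary 2.** Let $u,v\in L^\infty(0,T;L^2)$ be distributional solutions of $i\partial_tu+\Delta u+\lambda u\log|u|^2=0$ on $\mathbb R^d$ or $\mathbb T^d$. After modification on a null set of times, they are continuous in $L^2$, conserve mass, and satisfy
$$\|u(t)-v(t)\|\le e^{|\lambda|t}\|u(0)-v(0)\| .$$
The same holds on any open set for solutions in the sense of (3).

**Theorem 3.** Let $0<s\le1$ and $X=\mathbb H^s$ or $X=\Sigma^s$. Assume
$$\|F(v)\|_X+\|G(v)\|_{\ell^2(X)}\le C(1+\|v\|_X)\qquad(v\in X). \tag{4}$$
If $u_0\in X$ almost surely, then $u\in C([0,T];X)$ almost surely, and for $p\ge2$
$$\mathbb E\sup_{t\le T}\|u\|_X^p\le C\big(1+\mathbb E\|u_0\|_X^p+c_\phi\mathbb E\|u_0\|^{2p}\big). \tag{5}$$
If $X=\Sigma^s$, then $u$ is a mild solution. If moreover $\mathbb E\|u_0\|_{\Sigma^s}^{4p}<\infty$, then
$$\mathbb E\sup_{t\le T}\|u^\varepsilon-u\|^p\le C(u_0)\,\varepsilon^{ps/(d+2s)} .$$

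**Proposition 4 (sharpness).**

(a) Let $F=0$, $\phi=0$ and $G_k=\Phi e_k$, where $\Phi:\ell^2\to H$ is any bounded operator and $(e_k)$ is the standard basis. Then (3) still makes sense, and a solution exists if and only if $\sum_k\|G_k\|^2<\infty$.

(b) Consider the deterministic equation on $(\mathbb R/2\pi\mathbb Z)^d$ with $\lambda\ne0$. For all small $t>0$ and every $s>0$, the map $u_0\mapsto u(t)$ on $L^2$ is discontinuous from the $H^{-s}$ topology to that of distributions.

### 1.4 What is new

Compared with [7, Theorem 1], Theorem 1 needs no derivative, weight or moment of $u_0$. Additive noise needs only $\sum\|\varphi_k\|^2<\infty$, which is necessary. Multiplicative noise $G_k(u)=\varphi_k\tilde g(u)$ needs only $\sum|\varphi_k|^2\in L^\infty$, for any Lipschitz $\tilde g$ with $\tilde g(0)=0$. Uniqueness is unconditional and the domain is arbitrary. Assumption (A2) extends [7, Theorem 2] to all dimensions and to $g=\log$. Corollary 2 answers the question recorded in [11]. We do not treat jump noise or the Orlicz bounds of [1, 13].

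To recover [7, Theorem 1], take $\phi=0$ and put its noise into $G$ and its correction terms into $F$. In the multiplicative case, its hypotheses make these Nemytskii operators of Lipschitz functions vanishing at $0$, with $W^{1,\infty}$ coefficients. So (A1) holds, (4) holds for $\mathbb H^1$ by the chain rule, and (4) holds for $\Sigma^\alpha$ on $\mathbb R^d$ by the difference-quotient description of $H^\alpha$. The additive case is immediate. Theorem 3 then gives both bounds of [7].

The obstacle at the $L^2$ level is that $u\log|u|^2$ cannot be paired with $u$, even locally. We compute instead $\langle Bu,v\rangle$, where $B$ is a truncated heat operator with a nonnegative symmetric kernel $K$. The two logarithmic terms combine into
$$\lambda\iint K(x,y)\,\big(iu(x)\cdot v(y)\big)\big(\log|u(x)|^2-\log|v(y)|^2\big)\,dx\,dy .$$
This is bounded by $|\lambda|\iint K|u(x)-v(y)|^2$. When $u=v$, the bound tends to zero as $B\to I$, for every $u\in L^2$.

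The pointwise inequality used here is that of Cazenave and Haraux [4]. It was applied at two different points in [2], to bound $H^s$ norms of regularized solutions. Our use of it on weak solutions is in the spirit of Kruzhkov's doubling of variables [12] and of the commutator argument of [6].

Below, constants $C$ do not depend on the parameters $\varepsilon,\varepsilon',h,\kappa,n$.

## 2. Deterministic estimates

For $0<h\le1$ let $P_h=e^{h^2\Delta}$ and $\Gamma_h(z)=(4\pi h^2)^{-d/2}e^{-|z|^2/4h^2}$. On an open set, $P_h$ has a symmetric kernel with $0\le P_h(x,y)\le\Gamma_h(x-y)$; see [9]. On a torus its kernel is the periodization of $\Gamma_h$. In particular, $P_h$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$. Functions on open sets are extended by zero when needed.

For $0\le\kappa\le h$ put $\zeta(x)=(1-\kappa^2|x|^2)_+^3$. On a torus put $\zeta=1$ and omit all terms containing $|x|$. Multiplication by the $C^2$ function $\zeta$ preserves $\operatorname{Dom}(\Delta)$. Define
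$$B=\zeta P_h\zeta,\qquad K(x,y)=\zeta(x)P_h(x,y)\zeta(y),\qquad q(u)=\langle(1-P_h)u,u\rangle,$$
$$\mathcal E(u,v)=\langle(1-B)u,v\rangle,\qquad \mathcal E(u)=\mathcal E(u,u),\qquad \mathcal C(u,v)=\langle iu,\Delta Bv\rangle+\langle iv,\Delta Bu\rangle .$$
We have $0\le B\le1$ as an operator, $K\ge0$, and $\int K(x,y)\,dy\le1$. The spectral theorem and $te^{-2t}\le1-e^{-t}$ give
$$\|\nabla P_hu\|^2\le h^{-2}q(u),\qquad\|(1-P_h)u\|^2\le q(u). \tag{6}$$

**Lemma 5.** Let $u,v\in H$ and $w=u-v$. Then
$$\iint K|u(x)-v(y)|^2\le\langle Bw,w\rangle+\mathcal E(u)+\mathcal E(v), \tag{7}$$
$$\mathcal E(u)=q(\zeta u)+\int(1-\zeta^2)|u|^2\asymp q(u)+\int\min(1,\kappa^2|x|^2)|u|^2, \tag{8}$$
$$|\mathcal C(u,u)|\le C\frac\kappa h\big(\mathcal E(u)+h^2\|u\|^2\big). \tag{9}$$
In particular, $\mathcal E(u)\to0$ and $Bu\to u$ as $h\to0$.

*Proof.* The left side of (7) is at most $\|u\|^2+\|v\|^2-2\langle Bu,v\rangle$, which equals the right side.

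The identity in (8) is immediate. The equivalence follows from $1-\zeta^2\asymp\min(1,\kappa^2|x|^2)$ and
$$|q(\zeta u)^{1/2}-q(u)^{1/2}|^2\le\|(1-\zeta)u\|^2\le\int(1-\zeta^2)|u|^2 .$$

Since $\Delta P_h$ is self-adjoint, $\langle i\zeta u,\Delta P_h\zeta u\rangle=0$. Therefore
$$\mathcal C(u,u)=4\sum_j\langle iu\,\partial_j\zeta,\partial_jP_h\zeta u\rangle+2\langle iu\,\Delta\zeta,P_h\zeta u\rangle .$$
We have $|\nabla\zeta|\le C\kappa(1-\zeta^2)^{1/2}$ and $|\Delta\zeta|\le C\kappa^2$. Now (6) and (8) give (9). The last assertion follows from (8) and $\|(1-B)u\|^2\le\mathcal E(u)$. ∎

**Lemma 6.** For $a,b\in\mathbb C\setminus\{0\}$ and $\varrho=|L_0(a)-L_0(b)|$,
$$|a||b|\varrho^2\le4|a-b|^2,\qquad|ia\cdot b|\le\sqrt{|a||b|}\,|a-b|,\qquad|ia\cdot b|\,\varrho\le|a-b|^2 .$$

*Proof.* Let $\vartheta$ be the angle between $a$ and $b$. Put $\xi_1=\big||a|-|b|\big|$ and $\xi_2=2\sqrt{|a||b|}\,|\sin(\vartheta/2)|$, so that $|a-b|^2=\xi_1^2+\xi_2^2$. All three bounds follow from
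$$\xi_1=2\sqrt{|a||b|}\sinh(\varrho/4)\ge\tfrac12\sqrt{|a||b|}\,\varrho,\qquad|ia\cdot b|=|a||b||\sin\vartheta|\le\sqrt{|a||b|}\,\xi_2 .\qquad∎$$

Attach parameters $\varepsilon,\varepsilon'\in[0,1)$ to $u,v\in H$ respectively. With $a=u(x)$ and $b=v(y)$, define
$$D=N_\varepsilon(x,a)\cdot b+a\cdot N_{\varepsilon'}(y,b)+\sum_kS_{\varepsilon,k}(x,a)\cdot S_{\varepsilon',k}(y,b),$$
$$M_k=S_{\varepsilon,k}(x,a)\cdot b+a\cdot S_{\varepsilon',k}(y,b).$$
Both vanish if $ab=0$. Otherwise, since $a\cdot ib=-ia\cdot b$,
$$D=\Lambda\,(ia\cdot b)-\tfrac12|\Theta|^2\,a\cdot b,\qquad M=(ia\cdot b)\,\Theta, \tag{10}$$
where $\Lambda=\lambda(L_\varepsilon(a)-L_{\varepsilon'}(b))$ and $\Theta=\theta_\varepsilon(x,a)-\theta_{\varepsilon'}(y,b)$. Put
$$\mathcal D(u,v)=\iint KD,\qquad\mathcal M(u,v)=\iint KM\in\ell^2,\qquad\mathcal R_{\varepsilon,\varepsilon'}(v)=\int_{\{v\ne0\}}|v|^2(\delta^2+\delta^4),$$
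where $\delta=|L_\varepsilon(v)-L_{\varepsilon'}(v)|$. Note that $\mathcal R_{\varepsilon,\varepsilon}=0$.

**Lemma 7 (main estimate).** For all $u,v\in H$, with $w=u-v$,
$$\iint K(|D|+|M|)\le C\Big(\langle Bw,w\rangle+\mathcal E(u)+\mathcal E(v)+\mathcal R_{\varepsilon,\varepsilon'}(v)+c_\phi h^2(1+\|u\|+\|v\|)^4\Big).$$

*Proof.* Let $Z=|\Lambda|+|\Theta|$. By (2) and (A2),
$$Z\le C(\varrho+\delta(y))+|\phi(x)-\phi(y)|\,|\gamma(L_{\varepsilon'}(b))| .$$
By (10) and Lemma 6, $|D|+|M|\le\frac12|a-b|^2+|a||b|Z^2$. Put $\eta=1/(d+1)$. We have
$$|a||b|\delta^2\le|a-b|^2+|b|^2(\delta^2+\delta^4),\qquad|b|\,\gamma(L_{\varepsilon'}(b))^2\le C(1+|b|^{1+\eta}).$$
Using Lemma 6 again,
$$|D|+|M|\le C\Big(|a-b|^2+|b|^2(\delta^2+\delta^4)+|\phi(x)-\phi(y)|^2|a|(1+|b|^{1+\eta})\Big).$$
The first two terms are handled by (7) and $\int K\,dx\le1$. This completes the proof when $\phi$ is constant.

For the last term, $\|\phi-\phi(\cdot-z)\|_{L^4}\le|z|\,\|\nabla\phi\|_{L^4}$ gives
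$$\iint K|\phi(x)-\phi(y)|^2|u(x)|\le C\|u\|\int\Gamma_h(z)|z|^2dz\le Ch^2\|u\| .$$
Let $r=2/(1-\eta)=2+2/d$. Since $\phi$ is Lipschitz and $|z|^2\Gamma_h\le Ch^2\Gamma_{2h}$, Hölder's inequality gives
$$\iint K|\phi(x)-\phi(y)|^2|u(x)||v(y)|^{1+\eta}\le Ch^2\big\|\Gamma_{2h}*|u|\big\|_{L^r}\|v\|^{1+\eta}. \tag{11}$$
Split $u=P_hu+(1-P_h)u$. Young's convolution inequality, the embedding $\mathbb H^1\subset L^r$, and (6) yield
$$\big\|\Gamma_{2h}*|u|\big\|_{L^r}\le\|P_hu\|_{L^r}+Ch^{-d\eta/2}\|(1-P_h)u\|\le C\big(\|u\|+h^{-1}q(u)^{1/2}\big).$$
So (11) is at most $Cq(u)+Ch^2(1+\|u\|+\|v\|)^4$. Finally, $q\le C\mathcal E$ by (8). ∎

**Lemma 8.** Let $0<s\le1$ and $\nu=2s/(d+2s)$. For $v\in\Sigma^s$,
$$\mathcal R_{\varepsilon,\varepsilon'}(v)\le C(\varepsilon+\varepsilon')^\nu(1+\|v\|_{\Sigma^s})^4 .$$

*Proof.* By the triangle inequality we may take $\varepsilon'=0<\varepsilon$. Then
$$\delta=\big|\log(1+\varepsilon|v|^{-2})-\log(1+\varepsilon|v|^2)\big| .$$
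For $0<\vartheta\le1$ we have $\log^2(1+t)+\log^4(1+t)\le C_\vartheta t^\vartheta$. Hence
$$|v|^2(\delta^2+\delta^4)\le C_\vartheta\,\varepsilon^\vartheta|v|^{2-2\vartheta}+C\varepsilon^\nu|v|^{2+2\nu}.$$
The second term is controlled by $\mathbb H^s\subset L^{2+2\nu}$. This embedding holds on every open set, because extension by zero maps $\mathbb H^s$ into $H^s(\mathbb R^d)$ by interpolation.

For the first term, use $\vartheta=1$ on a torus. On an open set, use $\vartheta=1$ for $|x|\le R$ and $\vartheta=\nu/2$ for $|x|>R$. By Hölder's inequality, its integral is at most
$$C\varepsilon R^d+C\varepsilon^{\nu/2}R^{(d+2s)\nu/2-2s}\big\||x|^sv\big\|^{2-\nu}.$$
Take $R=\varepsilon^{-1/(d+2s)}$. ∎

## 3. An identity for weak solutions, and uniqueness

In this section $u$ is an $\varepsilon$-solution with data $(u_0,f,\sigma)$, $v$ is an $\varepsilon'$-solution with data $(v_0,f',\sigma')$, and $w=u-v$. We use the standard fact that almost sure convergence of integrands in $L^2(0,T;\ell^2)$ implies convergence of the stochastic integrals in probability, uniformly in time.

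**Proposition 9.** For $0<\kappa\le h$,
$$\begin{aligned}d\langle Bu,v\rangle={}&\Big(\mathcal C(u,v)+\mathcal D(u,v)+\langle Bf,v\rangle+\langle Bu,f'\rangle+\sum_k\langle B\sigma_k,\sigma_k'\rangle\Big)dt\\&+\sum_k\big(\langle B\sigma_k,v\rangle+\langle Bu,\sigma'_k\rangle\big)d\beta_k+\sum_k\mathcal M_k(u,v)\,d\tilde\beta_k .\end{aligned}\tag{12}$$
If $\varepsilon=\varepsilon'$, this also holds for $\kappa=0$.

*Proof.* Let $J=e^{h^2\Delta/2}\zeta$, so that $B=J^*J$. For every $\xi\in H$ we have $J^*\xi\in\mathcal T$, and $\Delta J^*$ is bounded on $H$. Minkowski's inequality gives $\|J\psi\|\le C_h\|\zeta\psi\|_{L^1}$, also for $\ell^2$-valued $\psi$. Since $\zeta$ has bounded support, (2) shows that $JN_\varepsilon(u)$ and $JS_\varepsilon(u)$ have bounded paths in $H$ and $\ell^2(H)$.

Take $\psi=J^*\xi$ in (3), with $\xi$ in a countable dense set. It follows that $Ju$ is an $H$-valued Itô process:
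$$d(Ju)=\big((\Delta J^*)^*(iu)+JN_\varepsilon(u)+Jf\big)dt+\sum_kJ\sigma_k\,d\beta_k+\sum_kJS_{\varepsilon,k}(u)\,d\tilde\beta_k .$$
The same holds for $Jv$. Itô's product rule for $\langle Ju,Jv\rangle$ gives (12). Here Fubini's theorem applies separately to each term of $D$ and $M$, because $K$ is bounded and has bounded support.

Now let $\varepsilon=\varepsilon'$, fix $h$, and let $\kappa\to0$. Then $B\to P_h$ strongly and $K$ increases to the kernel of $P_h$. By (9) and polarization, $\mathcal C(u,v)\to0$. By Lemma 7 with $\kappa=0$ and dominated convergence, $\mathcal D$ and $\mathcal M$ converge for each $t$. These three terms are bounded uniformly in $t$ and $\kappa$ along each path. So every term of (12) passes to the limit. ∎

**Corollary 10.** Every $\varepsilon$-solution, $0\le\varepsilon<1$, has paths in $C([0,T];H)$ and satisfies
$$d\|u\|^2=\big(2\langle u,f\rangle+\|\sigma\|^2_{\ell^2(H)}\big)dt+2\sum_k\langle u,\sigma_k\rangle\,d\beta_k . \tag{13}$$

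*Proof.* By (9) and Lemma 7,
$$|\mathcal C(u,u)|+|\mathcal D(u,u)|+|\mathcal M(u,u)|\le C\big(\mathcal E(u)+h^2\|u\|^2+c_\phi h^2(1+\|u\|^4)\big). \tag{14}$$
Let $\kappa=h\to0$. Along each path, the right side tends to zero for every $t$ and is uniformly bounded. Hence the right side of the integrated identity (12), with $v=u$, converges in probability uniformly in time. The left side converges for every $t$. This proves (13). So $\|u\|$ is continuous, and weak continuity gives strong continuity. ∎

We need the following form of Gronwall's lemma.

**Lemma 11.** Let $Y\ge0$ satisfy $dY=\mu\,dt+dm$, where $m$ is a continuous local martingale. Suppose that, for progressively measurable $U,V\ge0$,
$$|\mu|\le c(Y+U+V),\qquad d[m]\le c(Y^2+YU+V^2)\,dt. \tag{15}$$
Then, for $p\ge2$ and every stopping time $\tau\le T$,
$$\mathbb E\sup_{t\le\tau}Y^{p/2}\le C(c,p,T)\,\mathbb E\Big[Y(0)^{p/2}+\Big(\int_0^\tau U\Big)^{p/2}+\Big(\int_0^\tau V^2\Big)^{p/4}\Big].$$

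*Proof.* Call the expectation on the right $A$, and assume it is finite. By stopping when $Y$ reaches $Y(0)+n$, we may assume that $y(t)=\mathbb E\sup_{[0,t\wedge\tau]}Y^{p/2}$ is finite. Apply the Burkholder–Davis–Gundy inequality, the bound $\int(Y^2+YU)\le(\sup Y)\int(Y+U)$, and Young's inequality. This gives $y(t)\le\frac12y(t)+C\int_0^ty+CA$. Conclude by Gronwall's lemma and let $n\to\infty$. ∎

**Proposition 12 (stability).** Suppose that $\|f-f'\|^2+\|\sigma-\sigma'\|_{\ell^2(H)}^2\le c\|w\|^2+U$, where $c$ is a constant and $U\ge0$ is progressively measurable. Then, for $p\ge2$ and $t\le T$,
$$\mathbb E\sup_{[0,t]}\|w\|^p\le C\,\mathbb E\Big[\|w(0)\|^p+\Big(\int_0^tU\Big)^{p/2}+\Big(\int_0^t\mathcal R_{\varepsilon,\varepsilon'}(v)^2\Big)^{p/4}\Big]. \tag{16}$$

*Proof.* Take $\kappa=h$ and $Y_h=\langle Bw,w\rangle$. Put $\mathcal D^\#=\mathcal D(u,u)+\mathcal D(v,v)-2\mathcal D(u,v)$, and define $\mathcal M^\#$ in the same way. Applying (12) to the three pairs gives
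$$\begin{aligned}dY_h={}&\Big(\mathcal C(w,w)+\mathcal D^\#+2\langle Bw,f-f'\rangle+\sum_k\langle B(\sigma_k-\sigma_k'),\sigma_k-\sigma_k'\rangle\Big)dt\\&+2\sum_k\langle Bw,\sigma_k-\sigma'_k\rangle\,d\beta_k+\sum_k\mathcal M_k^\#\,d\tilde\beta_k .\end{aligned}\tag{17}$$
Let $V_h=\mathcal E(u)+\mathcal E(v)+h^2(1+\|u\|+\|v\|)^4$. By (9) and Lemma 7,
$$|\mathcal C(w,w)|+|\mathcal D^\#|+|\mathcal M^\#|\le C\big(Y_h+V_h+\mathcal R_{\varepsilon,\varepsilon'}(v)\big).$$
Also $\|Bw\|^2\le Y_h$ and $\|w\|^2=Y_h+\mathcal E(w)\le Y_h+2V_h$. Thus (15) holds uniformly in $h$, with $V=V_h+\mathcal R_{\varepsilon,\varepsilon'}(v)$.

Apply Lemma 11 with $\tau_n=t\wedge\inf\{t':\|u(t')\|+\|v(t')\|\ge n\}$. As $h\to0$, we have $Y_h\to\|w\|^2$ and $V_h\to0$ pointwise, and $V_h$ has a deterministic bound on $[0,\tau_n)$. Fatou's lemma and bounded convergence give (16) with the supremum restricted to $[0,\tau_n]$. Let $n\to\infty$. ∎

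For two solutions of (1), assumption (A1) allows $U=0$, and $\mathcal R_{0,0}=0$. This proves **uniqueness and Lipschitz dependence** in Theorem 1. Taking $v=0$ with zero data and $U$ constant proves the moment bound.

*Proof of Corollary 2.* By the remarks after the Definition, $u$ and $v$ are $0$-solutions without noise or forcing. Corollary 10 gives continuity and conservation of mass. By (10), Lemma 6 and (7),
$$|\mathcal D(u,v)|\le|\lambda|\big(Y_h+\mathcal E(u)+\mathcal E(v)\big).$$
So (17) gives $Y_h'\le2|\lambda|Y_h+CV_h$. Apply Gronwall's lemma and let $h\to0$. ∎

## 4. A priori regularity

Let $X$ be as in Theorem 3, and set $\|u\|_X=\infty$ for $u\in H\setminus X$. Let $\mathcal E_j$ be the form $\mathcal E$ with $h=2^{-j}$, where $\kappa=0$ if $X=\mathbb H^s$ and $\kappa=h$ if $X=\Sigma^s$. Define
$$Q_n(u)=\|u\|^2+\sum_{j=0}^n4^{js}\mathcal E_j(u)\quad(s<1),\qquad Q_n(u)=\|u\|^2+4^n\mathcal E_n(u)\quad(s=1).$$
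For every $u\in H$,
$$Q_n(u)\le C\|u\|_X^2,\qquad Q(u):=\lim_nQ_n(u)\asymp\|u\|_X^2 . \tag{18}$$

For $s<1$, this follows from (8), the spectral theorem, $1-e^{-t}\asymp\min(1,t)$, and
$$1+\sum_{j\ge0}4^{js}\min(1,4^{-j}t)\asymp(1+t)^s .$$
For $s=1$, use $\min(4^n,t)\uparrow t$ instead. This gives the upper bound, and shows that $Q_n(u)\to\infty$ for $u\notin X$. For $u\in X$, the identity in (8) and $\zeta u\to u$ in $\mathbb H^1$ show that the limit is $\|u\|^2+\|\nabla u\|^2$, plus $6\||x|u\|^2$ in the weighted case. In all cases $Q^{1/2}$ is an equivalent Hilbert norm on $X$.

**Proposition 13.** Let $u$ be an $\varepsilon$-solution with data $(u_0,f,\sigma)$. Then $Y=Q_n(u)$ satisfies (15), uniformly in $n$ and $\varepsilon$, with
$$U=\|f\|_X^2+\|\sigma\|^2_{\ell^2(X)},\qquad V=c_\phi(1+\|u\|^4).$$
Consequently, for $p\ge2$ and $t\le T$,
$$\mathbb E\sup_{[0,t]}\|u\|_X^p\le C\,\mathbb E\Big[\|u_0\|_X^p+\int_0^tU^{p/2}+c_\phi\big(1+\sup_{[0,T]}\|u\|^{2p}\big)\Big]. \tag{19}$$

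*Proof.* Subtract (12), with $v=u$, from (13):
$$\begin{aligned}d\mathcal E(u)={}&\Big(2\mathcal E(u,f)+\sum_k\mathcal E(\sigma_k)-\mathcal C(u,u)-\mathcal D(u,u)\Big)dt\\&+2\sum_k\mathcal E(u,\sigma_k)\,d\beta_k-\sum_k\mathcal M_k(u,u)\,d\tilde\beta_k .\end{aligned}$$
Sum these identities with the weights defining $Q_n$, and add (13).

The terms containing $f$ and $\sigma$ become $2Q_n(u,f)$, $\sum_kQ_n(\sigma_k)$ and $2Q_n(u,\sigma_k)$. They satisfy the bounds in (15) by Cauchy–Schwarz and (18). By (14), the other terms are at most $C(Q_n(u)+V)$, because the weighted sum of the factors $h^2=4^{-j}$ is bounded uniformly in $n$. This proves (15). Lemma 11, (18) and Fatou's lemma give (19). ∎

## 5. Existence and the remaining proofs

### Completion of the proof of Theorem 1

Fix $p\ge2$. Let $\mathcal X_p$ be the Banach space of continuous adapted processes with $\mathbb E\sup_t\|u\|^p<\infty$. Let $\mathcal Y_p$ be the Banach space of data $y=(u_0,f,\sigma)$ with
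$$\mathbb E\Big[\|u_0\|^p+\int_0^T\big(\|f\|^p+\|\sigma\|_{\ell^2(H)}^p\big)\Big]<\infty .$$

*Step 1: prescribed data.* For $\varepsilon>0$, both $L_\varepsilon$ and $|z||\nabla_zL_\varepsilon|$ are bounded. Hence $N_\varepsilon$ and $S_\varepsilon$ are Lipschitz in $z$, uniformly in $x$. Stochastic evolution equations with a unitary group and Lipschitz coefficients have unique mild solutions in $\mathcal X_p$, and mild solutions are weak solutions [8, Chapters 6–7]. This gives an $\varepsilon$-solution $\Psi_\varepsilon(y)$ for each $y\in\mathcal Y_p$. It also gives $u^\varepsilon$.

By (16), the maps $\Psi_\varepsilon:\mathcal Y_p\to\mathcal X_p$ are Lipschitz uniformly in $\varepsilon$. Consider data taking finitely many values, all in $\Sigma^1$ (in $\ell^2(\Sigma^1)$ for $\sigma$). Such data are dense in $\mathcal Y_p$. For them, (16) with $v=0$ and (19) bound every moment of $\sup_t\|\Psi_\varepsilon(y)\|_{\Sigma^1}$, uniformly in $\varepsilon$. Lemma 8 and (16) then show that $\Psi_\varepsilon(y)$ is Cauchy in $\mathcal X_p$ as $\varepsilon\to0$. By density, $\Psi_0(y)=\lim_{\varepsilon\to0}\Psi_\varepsilon(y)$ exists for every $y\in\mathcal Y_p$, and $\Psi_0$ is Lipschitz.

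Along a subsequence, the convergence holds almost surely in $C([0,T];H)$. By (2), continuity of the coefficients and Vitali's theorem, $N_\varepsilon(\Psi_\varepsilon(y))\to N_0(\Psi_0(y))$ in $L^1$ of bounded sets, for each $t$ and with a pathwise bound uniform in $t$. The same holds for $S_\varepsilon$. So (3) passes to the limit, and $\Psi_0(y)$ is a $0$-solution with data $y$.

*Step 2: the fixed point.* Suppose $\mathbb E\|u_0\|^p<\infty$. Put $z_0=0$ and $z_{n+1}=\Psi_0(u_0,F(z_n),G(z_n))$. By (16) and (A1),
$$\mathbb E\sup_{[0,t]}\|z_{n+1}-z_n\|^p\le C\int_0^t\mathbb E\sup_{[0,t']}\|z_n-z_{n-1}\|^p\,dt' .$$
Also $\mathbb E\sup_t\|z_1\|^p\le C(1+\mathbb E\|u_0\|^p)$. Iterating, we find that $z_n$ converges in $\mathcal X_p$ and that
$$\sup_n\mathbb E\sup_t\|z_n\|^p\le C(1+\mathbb E\|u_0\|^p). \tag{20}$$
The limit satisfies $u=\Psi_0(u_0,F(u),G(u))$, so it solves (1). For general $u_0$, solve on each of the $\mathcal F_0$-measurable events $\{j\le\|u_0\|<j+1\}$ and glue the solutions.

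*Step 3: convergence of $u^\varepsilon$.* By Step 1, $v^\varepsilon=\Psi_\varepsilon(u_0,F(u),G(u))$ tends to $u$ in $\mathcal X_p$. By (A1), Proposition 12 applies to the pair $u^\varepsilon,v^\varepsilon$ with $U=C\|v^\varepsilon-u\|^2$. Hence $u^\varepsilon-v^\varepsilon\to0$ in $\mathcal X_p$. ∎

### Proof of Theorem 3

Let $A$ be the quantity in parentheses in (5), and assume it is finite. Put $a_n(t)=\mathbb E\sup_{[0,t]}\|z_n\|_X^p$. Use (19), (4), and, if $c_\phi=1$, (20) with exponent $2p$. This gives
$$a_{n+1}(t)\le CA+C\int_0^ta_n .$$
Since $a_0=0$, we get $a_n(t)\le CAe^{Ct}$. The $X$-norm is lower semicontinuous on $H$, so Fatou's lemma gives (5). Localizing in $\|u_0\|_X$ shows that $\sup_t\|u\|_X<\infty$ almost surely whenever $u_0\in X$ almost surely. In particular, $u$ is weakly continuous in $X$.

For strong continuity it suffices to show that $Q(u)$ is continuous. Fix $R>0$. Let $Y_n^R$ be obtained from the Itô process $Q_n(u)$ by multiplying its drift and diffusion coefficients by $\mathbf 1_{\{\|u(t)\|_X\le R\}}$. By Proposition 13 and (4), the new coefficients are bounded uniformly in $n$. Hence
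$$\mathbb E|Y_n^R(t)-Y_n^R(t')|^4\le C_R|t-t'|^2 .$$
By Kolmogorov's criterion, the $1/8$-Hölder seminorms of $Y_n^R$ have uniformly bounded expectations. On the event $\{\sup_t\|u\|_X\le R\}$, we have $Y_n^R(t)=Q_n(u(t))\to Q(u(t))$ for all $t$. By Fatou's lemma, $Q(u)$ is almost surely Hölder continuous on that event. Let $R\to\infty$.

Now let $X=\Sigma^s$. Since $L_{1/2}$ is bounded, Lemma 8 for $\mathcal R_{1/2,0}$ shows that $\int|u|^2(1+L_0(u)^4)$ is bounded along each path. So $N_0(u)$ and $S_0(u)$ have bounded paths in $H$ and $\ell^2(H)$. The set $\mathcal T$ is a core for $\Delta$: for $\psi\in\operatorname{Dom}(\Delta)$, we have $\zeta P_h\psi\to\psi$ in the graph norm as $\kappa\to0$ and then $h\to0$. Thus (3) holds for all $\psi\in\operatorname{Dom}(\Delta)$, which is equivalent to the mild formulation [8, Chapter 6].

Finally, apply (16) to the pair $u^\varepsilon,u$ with $U=0$, and use Lemma 8:
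$$\mathbb E\sup_t\|u^\varepsilon-u\|^p\le C\varepsilon^{\nu p/2}\,\mathbb E\big(1+\sup_t\|u\|_{\Sigma^s}\big)^{2p}.$$
The last expectation is finite by (5), and $\nu p/2=ps/(d+2s)$. ∎

### Proof of Proposition 4

(a) Sufficiency is part of Theorem 1. Conversely, let $u$ be a solution, and take $\kappa=h$. The operator $J$ has a square integrable kernel, so $\sum_k\|JG_k\|^2<\infty$. The proof of (12) therefore applies and gives
$$\begin{aligned}T\sum_k\langle BG_k,G_k\rangle={}&\langle Bu(T),u(T)\rangle-\langle Bu_0,u_0\rangle\\&-\int_0^T(\mathcal C+\mathcal D)(u,u)\,dt-2\sum_k\int_0^T\langle Bu,G_k\rangle\,d\beta_k .\end{aligned}$$
The last term has quadratic variation at most $4\|\Phi\|^2T\sup_t\|u\|^2$. Together with (14), this shows that the right side is bounded in probability as $h\to0$. The left side is deterministic, so it is bounded. Fatou's lemma gives $\sum_k\|G_k\|^2<\infty$.

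(b) We use two-mode data, as is done for power nonlinearities in [5]. Let $u_n$ be the solution with $u_n(0)=1+e^{inx_1}$. These data tend in $H^{-s}$ to $1$, which is a stationary solution.

The function $v_n=1+e^{i(nx_1-n^2t)}$ is a $0$-solution with the uniformly bounded forcing $f'=-N_0(v_n)$. By (16), $\|u_n(t)-v_n(t)\|^2\le Ct$ uniformly in $n$. For $|b|\le2$ we have
$$|N_0(a)-N_0(b)|\le C\big(|a-b|^{1/2}+|a-b|^2\big).$$
The Fourier series $\log|1+e^{iy}|^2=2\sum_{j\ge1}(-1)^{j+1}j^{-1}\cos jy$ shows that $N_0(v_n)$ has mean $i\lambda$. Testing (3) with constants, we find that the mean of $u_n(t)$ is
$$1+i\lambda t+O(t^{5/4}),$$
uniformly in $n$. For small $t>0$ this does not converge to $1$ as $n\to\infty$. ∎

## References

1. V. Barbu, M. Röckner, D. Zhang, *The stochastic logarithmic Schrödinger equation*, J. Math. Pures Appl. 107 (2017); arXiv:1511.00564.
2. R. Carles, M. Hayashi, T. Ozawa, *Low regularity solutions to the logarithmic Schrödinger equation*, Pure Appl. Anal. 6 (2024), 859–871. This builds on the $H^1$ theory of [10].
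3. T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.
4. T. Cazenave, A. Haraux, *Équations d'évolution avec non linéarité logarithmique*, Ann. Fac. Sci. Toulouse Math. 2 (1980), 21–51.
5. M. Christ, J. Colliander, T. Tao, *Instability of the periodic nonlinear Schrödinger equation*, arXiv:math/0311227.
6. P. Constantin, W. E, E. S. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994), 207–209.
7. J. Cui, L. Sun, *Stochastic logarithmic Schrödinger equations: energy regularized approach*, arXiv:2102.12607.
8. G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.
9. E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
10. M. Hayashi, T. Ozawa, *The Cauchy problem for the logarithmic Schrödinger equation revisited*, arXiv:2309.01695.
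11. M. Hayashi, *Uniqueness of solutions for the logarithmic Schrödinger equation*, arXiv:2503.20531.
12. S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Math. USSR-Sb. 10 (1970), 217–243.
13. J. Zhu, J. Zhai, *Stochastic logarithmic Schrödinger equations driven by Lévy noise*, arXiv:2412.12897.
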